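\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Horizons with Prescribed Topology]{Black Hole Horizons with Prescribed Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a metric of positive scalar curvature on a closed, connected, orientable manifold $\Sigma$ of dimension $n-1$, where $n\ge5$. We construct asymptotically flat initial data satisfying the dominant energy condition whose outermost apparent horizon consists of $(\Sigma,\gamma)$ and one simply connected component. The exterior region contains no embedded marginally outer or inner trapped hypersurface. This gives a converse to the black hole topology theorem of Galloway and Schoen, with no assumption on the fundamental group. If $n\ge 6$ and $\Sigma$ is a spin boundary, or an oriented boundary with non-spin universal cover, we also realize $\Sigma$ as the entire horizon. The proof combines collars like those of Shi--Tam, Shi--Wang--Wei and Wang with a choice of second fundamental form that prevents trapped hypersurfaces from passing through a thin tube.
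\end{abstract}

\maketitle

\section{Introduction}
A basic question about black holes in higher dimensions is which topologies their horizons can have. Let $(M^n,g,K)$ be an initial data set. The dominant energy condition is the inequality $\mu\ge|J|$, where
\[
2\mu=R_g-|K|^2+(\tr K)^2,\qquad J=\dv K-d\tr K.
\]
Let $S$ be a closed embedded hypersurface with a unit normal and mean curvature $H$. It is marginally outer trapped (a MOTS) if $H+\tr_SK=0$, and marginally inner trapped (a MITS) if $H-\tr_SK=0$. We call a hypersurface in the interior of $M$ \emph{bounding} if it is the frontier of a compact region, which may contain components of $\p M$. Its normal is then taken to point out of that region.

We call $(M,g,K)$ a \emph{black hole exterior} if it is connected and complete, has one end, is asymptotically flat, satisfies the dominant energy condition, and has the following properties:
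\begin{itemize}
\item $\p M$ is a MOTS with respect to the normal pointing into $M$.
\item No bounding hypersurface satisfies $H+\tr_SK\le0$ everywhere, and none satisfies $H-\tr_SK\le0$ everywhere.
\item The interior of $M$ contains no MOTS and no MITS.
\end{itemize}
Thus $\p M$ is the outermost apparent horizon, and it is not hidden inside a white hole. In the terminology of Andersson, Dahl, Galloway and Pollack \cite{ADGP}, $M$ is a Cauchy domain of outer communications. The classical restriction on $\p M$ is the following extension of a theorem of Hawking.

\begin{theorem}[Galloway--Schoen \cite{GS}, Galloway \cite{Galloway}]\label{thm:GS}
Every boundary component of a black hole exterior admits a metric of positive scalar curvature.
\end{theorem}

Much less is known about existence. The black ring of Emparan and Reall \cite{ER} has horizon $S^1\times S^2$, and Khuri and Rainone \cite{KR} constructed lens space horizons with Kaluza--Klein matter. The following theorem gives a large class of examples with $K=0$.

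\begin{theorem}[Dahl--Larsson \cite{DL}]\label{thm:DL}
Let $Z\subset\bR^n$ be a closed submanifold of codimension at least $3$. Then there is an asymptotically flat metric of nonnegative scalar curvature whose outermost apparent horizon is diffeomorphic to the unit normal bundle of $Z$.
\end{theorem}

Spherical horizons with a prescribed metric were constructed by Mantoulidis--Schoen \cite{MS}, Cabrera Pacheco--Miao \cite{CPM} and Li--Mantoulidis \cite{LM}. These results lead to the question of whether Theorem \ref{thm:GS} is sharp. For $K=0$ and bounding manifolds, it is posed in \cite{DL}.

\begin{question}\label{q}
Does every closed manifold that admits positive scalar curvature occur in an outermost apparent horizon? Which ones occur as the entire horizon?
\end{question}

Our collars resemble those that Wang \cite{Wang} used to study fill-ins of tori, following Bartnik \cite{Bartnik}, Shi--Tam \cite{ST} and Shi--Wang--Wei \cite{SWW}. One enlarges a manifold by collars $u^2dt^2+\gamma_t$. The lapse $u$ controls the scalar curvature. An increasing family $\gamma_t$ carries one boundary metric to another through mean convex slices, and consecutive pieces are joined where the mean curvature drops. Wang combines this with the systolic inequality of Brendle and Hung \cite{BH}, which bounds the mean curvature of a solid torus in terms of the length of the circle that is filled in. Our construction also fills in a circle. By making that circle very short, we fill it in without losing positive scalar curvature or creating a minimal hypersurface. This removes the fundamental group.

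The result is a simply connected manifold $N$ with a metric of positive scalar curvature. We have no control over its isotopy class, so collars alone cannot lead from $N$ to a round sphere. Instead, we cancel $N$ against its mirror image along a thin tube. A minimal hypersurface could run through such a tube. We prevent this by giving $K$ a large component along the tube, with opposite signs on two disjoint segments. One segment stops every MOTS and the other stops every MITS.

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose $n\ge5$. Let $(\Sigma,\gamma)$ be a closed, connected, orientable manifold of dimension $n-1$ with $R_\gamma>0$. Then there is a black hole exterior $(M^n,g,K)$ with the following properties:
\begin{itemize}
\item $\p M$ has two components. One is isometric to $(\Sigma,\gamma)$ and the other is simply connected.
\item $\p M$ is totally geodesic, and $K$ has compact support in the interior.
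\item $M$ is simply connected and is Schwarzschild outside a compact set.
\end{itemize}
\end{theorem}

A second component is necessary in general, since $\Sigma$ need not be a boundary. Under a bordism assumption we can remove it.

\begin{theorem}\label{thm:connected}
Suppose $n\ge6$. Let $\Sigma$ be a closed connected manifold of dimension $n-1$ that admits positive scalar curvature. Assume one of the following:
\begin{itemize}
\item $\Sigma$ is the boundary of a compact spin manifold.
\item $\Sigma$ is the boundary of a compact oriented manifold, and the universal cover of $\Sigma$ is not spin.
\end{itemize}
Then $\Sigma$ is diffeomorphic to the boundary of a simply connected black hole exterior.
\end{theorem}

Neither theorem restricts $\pi_1(\Sigma)$. For example, Theorem \ref{thm:main} applies to every orientable spherical space form of dimension at least $4$, and Theorem \ref{thm:connected} applies to $\mathbb{CP}^2\times T^k$ for all $k\ge1$. We obtain a complete answer to the first part of Question \ref{q} for orientable manifolds in these dimensions.

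\begin{corollary}
A closed, connected, orientable manifold of dimension at least $4$ is a boundary component of a black hole exterior if and only if it admits positive scalar curvature.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{thm:GS}. Sufficiency is Theorem \ref{thm:main}.
\end{proof}

Our data are neither vacuum nor time-symmetric, so we do not settle the case $K=0$ considered in \cite{DL}. Theorem \ref{thm:connected} also leaves out those oriented boundaries that have spin universal cover but are not spin boundaries.

Several ideas below have earlier sources. Extending positive scalar curvature over the trace of a surgery goes back to Gromov--Lawson \cite{GL} and Gajer \cite{Gajer}. Mean convex handle attachments are due to Lawson--Michelsohn \cite{LaMi}. Closing off a short circle along a set of codimension two is also used by Wiemeler \cite{Wiemeler}. Wald and Iyer \cite{WI} observed that a suitable choice of slice can avoid trapped surfaces, and our choice of $K$ is in that spirit.

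\section{Proof of Theorem \ref{thm:main}}
We write $d=n-1\ge4$, and $g_{S^k}$ denotes the unit round metric. Two closed manifolds of positive scalar curvature are called \emph{isotopic} if, after applying a diffeomorphism, their metrics are joined by a path of such metrics. Rescaling is an isotopy, and so is changing the length of a product neck.

\subsection{Barriers}
Fix a sign $\pm$. We say that a smooth function $F$ satisfies the barrier inequality at a point if
\begin{equation}\label{eq:barrier}
\tr_{\nu^\perp}\big(D^2F\pm|\nabla F|\,K\big)>0\quad\text{for every unit $\nu$ with }\nabla F=|\nabla F|\,\nu.
\end{equation}
At a regular point, this says that the level set has $H\pm\tr K>0$. At a critical point, $\nu$ is arbitrary. A continuous function is a \emph{$\pm$-barrier} if at each point it is touched from below by a smooth function satisfying \eqref{eq:barrier} there. The maximum of two $\pm$-barriers is again one. Where $K=0$ we omit the sign.

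We call $F$ \emph{$(n-1)$-convex} if $\tr_PD^2F>0$ for every tangent hyperplane $P$. Such a function satisfies \eqref{eq:barrier} with $K=0$. Conversely, if $F$ satisfies \eqref{eq:barrier} with $K=0$ on a compact set, then $e^{CF}$ is $(n-1)$-convex there for large $C$. Indeed,
\[
\tr_PD^2e^{CF}=Ce^{CF}\big(\tr_PD^2F+C|\nabla^PF|^2\big),
\]
and the first term in the bracket is positive wherever the second vanishes.

We call $(M,g,K)$ \emph{admissible} if the following hold:
\begin{enumerate}[(i)]
\item $M$ is simply connected and the dominant energy condition holds. Outside a compact set, $K=0$ and $M$ is one end of a Schwarzschild metric.
\item Each boundary component has a collar on which $K=0$ and
\begin{equation}\label{eq:collar}
g=dt^2+a(t)^2\gamma,\qquad a(0)=1,\quad a'(0)=0,\quad a'(t)>0\ \text{ for }t>0.
\end{equation}
\item The interior of $M$ carries a $+$-barrier $F^+$ and a $-$-barrier $F^-$. Near each boundary component, both are smooth functions of $t$ with positive derivative for $t>0$.
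\end{enumerate}

\begin{lemma}\label{lem:max}
Every admissible initial data set is a black hole exterior.
\end{lemma}
\begin{proof}
By (ii), $\p M$ is a totally geodesic MOTS. Suppose $S$ bounds a compact region $\Omega$ and satisfies $H\pm\tr_SK\le0$. The region $\Omega$ contains a collar of each boundary component that it meets. So the maximum of $F^\pm$ over $\Omega$ is attained at a point $x$ in the interior of $M$. Let $F$ be a smooth function that touches $F^\pm$ from below at $x$ and satisfies \eqref{eq:barrier}. Then $F|_\Omega$ has a local maximum at $x$.

If $x\notin S$, then $\nabla F=0$ and $D^2F\le0$ at $x$, contradicting \eqref{eq:barrier}. If $x\in S$, then $\nabla F=|\nabla F|\nu$ for the outward normal $\nu$, and
\[
0\ge\Delta_SF=\tr_SD^2F-H|\nabla F|\ge\tr_S\big(D^2F\pm|\nabla F|K\big)>0.
\]
This is again a contradiction.

Finally, $M$ is simply connected and has one end, so every connected closed embedded hypersurface in its interior is bounding. A MOTS or MITS satisfies $H+\tr_SK=0$ or $H-\tr_SK=0$ with respect to the outward normal. Hence none exists.
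\end{proof}

\subsection{Collars and the Prescribed Scalar Curvature Equation}
Consider a metric $g=u^2dt^2+\gamma_t$ whose slices have second fundamental form $A$ and mean curvature $H$. As in \cite[Lemma 2.1]{Wang}, we have
\begin{equation}\label{eq:bartnik}
R_g=R_{\gamma_t}-2u^{-1}\Delta_{\gamma_t}u-2u^{-1}\p_tH-H^2-|A|^2.
\end{equation}
Prescribing $R_g$ gives Bartnik's equation for $u$. We only need $R_g\ge0$, so explicit supersolutions will suffice. For $g=V(r)^{-1}dr^2+r^2\gamma$ with $\gamma$ of dimension $k$, formula \eqref{eq:bartnik} becomes
\begin{equation}\label{eq: V}
R_g=r^{-2}\big(R_\gamma-k(k-1)V-krV'\big).
\end{equation}

Let $\Sigma$ and $\Sigma'$ be closed and connected. A \emph{bridge} from $(\Sigma,\gamma)$ to $(\Sigma',\gamma')$ is a compact connected cobordism $(W,g)$ between them with the following properties:
\begin{itemize}
\item $R_g>0$, and $\pi_1(\Sigma')\to\pi_1(W)$ is surjective.
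\item Near $\Sigma$ the metric has the form \eqref{eq:collar}. Near $\Sigma'$ it has the form $dt^2+a(t)^2\gamma'$ with $a'>0$, where $\p_t$ points out of $W$.
\item There is a smooth function satisfying \eqref{eq:barrier} with $K=0$ on $W\setminus\Sigma$. Near each boundary component, it is a function of $t$ with positive derivative away from $\Sigma$.
\end{itemize}

\begin{lemma}\label{lem:attach}
Suppose there is a bridge from $(\Sigma,\gamma)$ to $(\Sigma',\gamma')$, and an admissible data set has a boundary component homothetic to $(\Sigma',\gamma')$. Then there is an admissible data set in which this component is replaced by $(\Sigma,\gamma)$ and the others are only rescaled.
\end{lemma}
\begin{proof}
Rescale the data set and $\gamma'$ so that both induced metrics on $\Sigma'$ equal $\gamma'$. Using $r=a(t)$ as a coordinate, write the bridge near $\Sigma'$ as $V_-^{-1}dr^2+r^2\gamma'$ for $r\le1$. Write the collar of the data set as $V_+^{-1}dr^2+r^2\gamma'$ for $r>1$. Then $V_-(1)>0$, while $V_+>0$ and $V_+\to0$ as $r\searrow1$.

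For small $\delta$, we can extend $V_-$ to $[1,1+\delta]$ with positive scalar curvature and $V_->V_+$. On this interval put $V=\chi V_-+(1-\chi)V_+$, where $\chi$ decreases from $1$ to $0$ and is constant near the endpoints. By \eqref{eq: V}, the scalar curvature is
\[
\chi R_-+(1-\chi)R_+-d\,r^{-1}\chi'(V_--V_+)\ge0,
\]
where $R_\pm$ is the scalar curvature for $V_\pm$. We extend $K$ by zero.

The slices in this region are mean convex. So, after subtracting a large constant from the barrier on $W$, we can join it to $F^\pm$ by a smooth function of $r$ with positive derivative. The union is simply connected by van Kampen's theorem.
\end{proof}

The next lemma is the monotone interpolation of \cite{SWW,Wang}, with the constant lapse used in \cite{MS,CPM}.

\begin{lemma}\label{lem:isotopy}
If $(\Sigma,\gamma)$ and $(\Sigma',\gamma')$ are isotopic, there is a bridge from the first to the second.
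\end{lemma}
\begin{proof}
Let $\gamma_\tau$, $\tau\in[0,1]$, be a smooth isotopy that is constant near its endpoints. For large $C$, the family $e^{C\tau^2}\gamma_\tau$ has positive definite derivative for $\tau>0$. Put $g=u^2d\tau^2+e^{C\tau^2}\gamma_\tau$ with $u$ constant. The slices with $\tau>0$ are mean convex, so $\tau$ is a barrier. By \eqref{eq:bartnik}, $R_g=e^{-C\tau^2}R_{\gamma_\tau}+O(u^{-2})$, which is positive for large $u$.
\end{proof}

\subsection{Filling In a Small Sphere}
We fix two smooth odd functions. Let $\xi(x)=\tanh\frac{x}{1-x^2}$ on $(-1,1)$, with $\xi=1$ on $[1,\infty)$. Let $\omega'(x)=\exp(-\frac{\beta x^2}{4-x^2})$ on $(-2,2)$ and $\omega'=0$ elsewhere, where $\beta>0$ is chosen so that $\omega(2)=1$. For some $c_0>0$,
\begin{equation}\label{eq:profiles}
\xi'\ge1-\xi^2,\qquad -\omega''\ge c_0\,\omega\omega'\ \text{ on }[0,\infty),\qquad \frac{\xi\omega'}{\omega}\ge c_0\ \text{ on }(0,1].
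\end{equation}
For $\rho>0$ we set
\[
w(s)=\rho\,\omega(s/\rho),\qquad \alpha(s)=\int_0^s\xi(s'/\rho)\,ds'.
\]
The metric $ds^2+w(s)^2g_{S^k}$, $0\le s\le3\rho$, is the \emph{torpedo metric} of radius $\rho$ on $D^{k+1}$.

\begin{proposition}\label{prop:surgery}
Let $p\ge1$, $q\ge2$, $p+q=d$ and $c>0$. Let $b=d\sigma^2+z(\sigma)^2g_{S^{q-1}}$ be a smooth metric on a closed disc $D^q$ with $R_b\ge c$. There are $r,\rho_0>0$, depending only on $p$, $q$, $b$ and $c$, with the following property.

Suppose $(\Sigma,\gamma)$ is closed and connected, has $R_\gamma\ge c$, and contains finitely many disjoint copies of $(D^q\times S^p,b+\rho^2g_{S^p})$ with $\rho\le\rho_0$. In each copy, remove $\{\sigma<r\}$, put $\sigma=r+\alpha(s)$, and replace the metric by
\begin{equation}\label{eq:outgoing}
ds^2+z(r+\alpha(s))^2g_{S^{q-1}}+w(s)^2g_{S^p},\qquad s\ge0.
\end{equation}
Let $(\Sigma',\gamma')$ be the resulting surgered manifold. Then $R_{\gamma'}\ge c$, and there is a bridge from $(\Sigma,\gamma)$ to $(\Sigma',\gamma')$.
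\end{proposition}
\begin{proof}
We work in one copy and treat the others in the same way. The bridge will have metric $g=e^{2\varphi}\hat g$, where $\varphi=\kappa\tau^2$ and $\hat g$ is a modification of $d\tau^2+\gamma$ on $[0,3]\times\Sigma$. We choose small constants $\kappa,\delta,r,\rho$ in this order. First fix $\kappa\in(0,1]$ with
\begin{equation}\label{eq:kappa}
4d\kappa+36\,d(d-1)\kappa^2<c.
\end{equation}
For a function $F$ and a hyperplane $P$, put
\[
E(F,P)=\tr_P\hat D^2F+d\,\langle\hat\nabla\varphi,\hat\nabla F\rangle .
\]
If $P\subset\ker dF$, the $g$-trace of the $g$-Hessian of $F$ over $P$ is $e^{-2\varphi}E(F,P)$. So $F$ is a barrier wherever $E(F,P)>0$ for all $P$.

\smallskip\noindent\emph{Step 1: A function with a cusp.} On the base $Z=[0,3]\times D^q$ with metric $d\tau^2+b$, let $\ell=((\tau-1)^2+\sigma^2)^{1/2}$. For small $\ell$, the Hessian of $\sqrt\ell$ on $Z$ has one eigenvalue $-\frac14\ell^{-3/2}$ and $q$ eigenvalues $\frac12\ell^{-3/2}(1+O(\ell^2))$. Since $q\ge2$, there is $\ell_0\in(0,\frac14)$, with $2\ell_0$ less than the radius of $D^q$, such that on $Z\times S^p$
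\[
E(\sqrt\ell,P)\ge\tfrac15\ell^{-3/2}-C\ell^{-1/2}\ge0\qquad\text{for }0<\ell\le\ell_0.
\]
Let $\Psi$ be a nondecreasing function of $\ell$, smooth for $\ell>0$, that equals $\sqrt\ell-1$ for $\ell\le\ell_0$ and vanishes for $\ell\ge2\ell_0$. Put $\Phi=\tau+\delta\Psi$. We have $E(\tau,P)=2d\kappa\tau$, and $\tau\ge\frac12$ on the support of $\Psi$. So we may fix $\delta$ so small that, for the product metric,
\begin{equation}\label{eq:Ebase}
E(\Phi,P)\ge d\kappa\tau\ \text{ for }\ell>0,\qquad 10n\,|D^2\Phi|\le\tfrac12d\kappa\tau\ \text{ for }\ell\ge\ell_0.
\end{equation}

\smallskip\noindent\emph{Step 2: The metric.} Let $T\subset Z$ be the cylinder $\{\tau\ge1,\ \sigma\le r\}$, closed off smoothly in $\{\tau\le1\}$ by the $r$-dilate of a fixed convex rotationally symmetric cap. Let $Y\cong D^q$ be its frontier and $v$ the distance from $T$. Near $Y$, the metric of $Z$ is $dv^2+h_v$.

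On the cap, $\p_v\tau\ge-1$ and $\p_v\sqrt\ell\ge C^{-1}r^{-1/2}$. On the cylindrical part, $\p_v\tau=0$ and $\p_v\ell>0$. We fix $r$ so small that the cap lies in $\{\ell<\ell_0\}$ and, on a neighborhood of $Y$ in $\{v\ge0\}$,
\begin{equation}\label{eq:Phiv}
\Phi_v\ge0,\qquad\text{and}\qquad\Phi_v\ge c_1>0\ \text{ where }\ell\le\ell_0.
\end{equation}
From now on, constants may depend on $r$ but not on $\rho$.

Remove the interior of $T\times S^p$, put $v=\alpha(s)$, and define
\[
\hat g=ds^2+h_{\alpha(s)}+w(s)^2g_{S^p}\qquad\text{for }0\le s\le3\rho.
\]
Since $\alpha$ is even and $w$ is odd with $w'(0)=1$, this is a smooth metric on $Y\times D^{p+1}$. For $s\ge2\rho$ it is the original product metric. The resulting manifold $W$ is the trace of the surgery, and $\hat g=d\tau^2+\gamma'$ near $\tau=3$. It is obtained from $\Sigma'\times[0,1]$ by attaching $q$-handles, so $\pi_1(\Sigma')\to\pi_1(W)$ is surjective.

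Let $F$ be the smooth function on $W$ obtained from $\Phi$ by substituting $v=\alpha(s)$. We regard $\tau$ as a function on $W$ in the same way.

\smallskip\noindent\emph{Step 3: The barrier inequality.} Put $\theta=1-\alpha'^2$. Let $A_v$ and $H_v$ be the second fundamental form and mean curvature of the level sets of $v$ in $Z$. We identify orthonormal frames by $\p_s\leftrightarrow\p_v$, and we let $L$ be the map that multiplies this direction by $\alpha'$ and fixes the others. A direct computation gives
\begin{equation}\label{eq:hess}
\hat D^2F=D^2\Phi(L\,\cdot,L\,\cdot)+\Phi_v\Big(\alpha''ds^2+\frac{\alpha'w'}{w}\,w^2g_{S^p}-\theta A_v\Big).
\end{equation}
Also $\langle\hat\nabla\varphi,\hat\nabla F\rangle=\langle\nabla\varphi,\nabla\Phi\rangle-\theta\varphi_v\Phi_v$.

By \eqref{eq:profiles}, both $\alpha''$ and $\alpha'w'/w$ are at least $C^{-1}\theta/\rho$. A hyperplane has only one normal direction, so the trace over $P$ of the first two terms in the bracket is also at least $C^{-1}\theta/\rho$. Since $0\le1-\alpha'\le\theta$, we obtain
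\[
E(F,P)\ge E(\Phi,P)-10n\,\theta|D^2\Phi|+\theta\,\Phi_v\Big(\frac1{C\rho}-C\Big).
\]
Let $\rho$ be small. Where $\ell\le\ell_0$, the last term dominates the middle one by \eqref{eq:Phiv}. Where $\ell\ge\ell_0$, the last term is nonnegative and the middle one is controlled by \eqref{eq:Ebase}. Hence $E(F,P)\ge\frac12d\kappa\tau$, and this extends to $s=0$ by continuity. Near $\p W$ we have $F=\tau$.

\smallskip\noindent\emph{Step 4: The scalar curvature.} In the modified region,
\begin{align*}
R_{\hat g}={}&R_b-2\alpha''H_v+\theta\big(2\p_vH_v+H_v^2+|A_v|^2\big)\\
&-2p\,\frac{w''+\alpha'H_vw'}{w}+p(p-1)\frac{1-w'^2}{w^2}.
\end{align*}
The quantities $\theta$, $\alpha''$ and $\alpha'w'/w$ are bounded by $Cw'/\rho$, while $-w''/w\ge c_0w'/\rho^2$. Thus
\[
R_{\hat g}\ge c+(c_0\rho^{-2}-C\rho^{-1})\,w'.
\]
In particular, $R_{\gamma'}\ge c$ for small $\rho$. Applying \eqref{eq:hess} to $\tau$ gives $|\hat\Delta\tau|\le Cw'/\rho$, and we have $|\hat\nabla\tau|\le1$. Therefore
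\begin{align*}
e^{2\varphi}R_g&=R_{\hat g}-2d\,\hat\Delta\varphi-d(d-1)|\hat\nabla\varphi|^2\\
&\ge c-4d\kappa-36\,d(d-1)\kappa^2+(c_0\rho^{-2}-C\rho^{-1})\,w'.
\end{align*}
This is positive by \eqref{eq:kappa}. Outside the modified region, the same bound holds with $w'=0$. So $W$ is a bridge.
\end{proof}

\subsection{Cancellation Along a Thin Tube}
The next proposition is the only place where $K\ne0$ is used.

\begin{proposition}\label{prop:tube}
Let $B$ be a compact simply connected $d$-manifold with $\p B=S^{d-1}$ that is built from handles of index at most $d-2$. Let $h$ be a metric on $B$ with $R_h>0$ that equals $ds^2+g_{S^{d-1}}$ near $\p B$. Let $N$ be obtained by closing off $B$ with a torpedo metric of radius $1$. Then:
\begin{enumerate}[(a)]
\item There is an admissible data set with two boundary components, each isotopic to $N$.
\item There is an admissible data set whose boundary is connected and isotopic to the double of $(B,h)$.
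\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: The ambient manifold.} Let $X_1=[1,\infty)\times S^d$ with the metric $V^{-1}dr^2+r^2g_{S^d}$, where $V=1-m(r)r^{1-d}$. We take $m(1)=1$, $0<m'\le1$ on $[1,3)$, and $m$ constant on $[3,\infty)$. By \eqref{eq: V}, the scalar curvature is $d\,m'r^{-d}$. So $X_1$ is admissible with $K=0$ and barrier $r$.

Choose a point of $X_1$ with $r=2$, near which $e^{Cr}$ is $(n-1)$-convex. Apply Lemma \ref{lem:gluing} there, with $I$ a point. Continue the formulas \eqref{eq:inner} inward to the sphere $\sigma=\ve$, and remove the ball inside it. The spheres in this inner region are mean convex, the last one is totally geodesic, and the new function is an increasing function of their radius. We obtain an admissible manifold $X_2$ with $K=0$, two round boundary components and a smooth barrier.

In case (a), let $X=X_2$ and let $Y$ be an embedded arc joining the two boundary components. In case (b), let $X=X_1$ and let $Y$ join two antipodal points of $\p X$. We choose $Y$ inside $\{R_g>0\}$ and along normal geodesics near its ends.

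Choose tubular coordinates $(y,x)\in I\times\bR^d$ around $Y$ in which $g=a(y)^2(dy^2+|dx|^2)$ along $x=0$. On the collars \eqref{eq:collar}, we take $a$ to be the warping function, $dy=\pm dt/a$, and $x$ to be normal coordinates on the round sphere. In between, $a$ is any positive extension.

Fix $t_0>0$ such that $\{t\le4t_0\}$ lies within these collars. Let $I'\subset I$ be the part of $Y$ outside $\{t<t_0\}$. After exponentiating, $X$ has a smooth barrier $F_0^+$ that is $(n-1)$-convex near $I'$ and is a function of $t$ with positive derivative on $\{0<t\le4t_0\}$.

Let $f$ be supported near $I'$ and outside $\{t\le3t_0\}$, with $(f|_Y)'\ne0$ at every critical point of $F_0^+|_{I'}$. Let $F_0^-$ be the sum of $F_0^+$ and a small nonzero multiple of $f$. Then $F_0^-$ is also a barrier that is $(n-1)$-convex near $I'$. The functions $\phi^\pm=F_0^\pm|_{I'}$ have disjoint critical sets, both outside $\{t\le3t_0\}$. So we can choose a smooth $\zeta:I\to[-1,1]$ that vanishes on $\{t\le3t_0\}$ and satisfies
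\begin{equation}\label{eq:zeta}
\zeta=\pm1\ \text{ near the critical set of }\phi^\pm.
\end{equation}

\smallskip\noindent\emph{Step 2: The cross-section of the tube.} Let $\psi_1$ be a Morse function on $B$ that has critical points of index at most $d-2$ and equals the outward coordinate $s$ near $\p B$. After composing with a diffeomorphism supported near the critical points, we may assume that each eigenvalue of $D^2\psi_1$ at a critical point is $-1$ or $d$. At least two are positive, so
\begin{equation}\label{eq:crit}
\Delta\psi_1-D^2\psi_1(e,e)>0\qquad\text{for all }|e|\le1
\end{equation}
at and near the critical points. In particular, the level sets are mean convex near those points. Hence there is $k_0>0$ such that their mean curvature satisfies $H>-k_0$ at all regular points.

Attach to $B$ a long unit cylinder, followed by an end $ds^2+r(s)^2g_{S^{d-1}}$ with $r'^2=1-r^{-1/2}$ and initial radius $1$. By \eqref{eq: V}, this end has positive scalar curvature. At the junction, $r''$ jumps from $0$ to $\frac14$. We smooth the junction within $\{r<2\}$, keeping $R>0$ and keeping $r'>0$ beyond the cylinder. Call the result $(B_\infty,h)$, and extend $\psi_1$ by $s$. We write $B_\varrho$ for the compact part bounded by $\{r=\varrho\}$.

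If the cylinder is long enough, there is a smooth function $k\ge0$, supported in the interior of $B_2$, such that
\begin{equation}\label{eq:k}
|\nabla k|<\tfrac12R_h,\qquad H+k>0\ \text{ at all regular points of }\psi_1.
\end{equation}
Indeed, take $k=k_0$ on $B$, let it decrease slowly along the cylinder, and let it reach zero just beyond the cylinder. Finally, put $\psi_0=e^{C\psi_1}$ with $C$ so large that $\Delta\psi_0>0$ on $B_2$. It has the same level sets as $\psi_1$, and \eqref{eq:crit} holds for $\psi_0$ at its critical points.

\smallskip\noindent\emph{Step 3: The initial data.} Apply Lemma \ref{lem:gluing} along $Y$ to both $F_0^+$ and $F_0^-$, with the same constants $\sigma_0$, $r_0>2$ and $\Lambda$. Replace $\{|x|\le r_0\ve\}$ by $I\times B_{r_0}$ with
\[
g=a(y)^2(dy^2+\ve^2h),\qquad K=\ve^{-1}a(y)\,\zeta(y)\,k\;dy\otimes dy.
\]
Elsewhere we use the metric of Lemma \ref{lem:gluing} and $K=0$. By \eqref{eq:inner}, this defines smooth data on a manifold $M$. It is simply connected by van Kampen's theorem, since $X$ and $B$ are simply connected and $Y$ has codimension at least $3$. The cutoffs do not depend on $y$, so the collars still have the form \eqref{eq:collar}.

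We check the dominant energy condition on $I\times B_{r_0}$. Write $K=\hat k\,e_0\otimes e_0$, where $e_0=a^{-1}\p_y$ and $\hat k=\zeta k/(\ve a)$. Then $|K|^2=(\tr K)^2$ and $D_{e_0}e_0=0$. So $\mu=\frac12R_g$ and $J=\hat k(\dv e_0)e_0-\nabla^T\hat k$, where $\nabla^T$ is the gradient along the slices $y=\text{const}$. By \eqref{eq:k},
\[
\mu-|J|\ge(\ve a)^{-2}\big(\tfrac12R_h-|\nabla k|_h\big)-C\ve^{-1}>0
\]
for small $\ve$. Elsewhere, $K=0$ and $R_g\ge0$.

\smallskip\noindent\emph{Step 4: The barriers.} Let $\eta>0$ be small. We choose a smooth function $\psi$ on $B_{r_0}$ that equals $\eta\psi_0+\text{const}$ on $B_2$ and $\Lambda\sqrt r$ near $r=r_0$. In between, we take $\psi$ radial, with $r^{d-1}\p_s\psi$ positive and having positive derivative. This is possible because that quantity is $O(\eta)$ at $r=2$. Then $\Delta\psi>0$ on $B_{r_0}$.

On $I'\times B_{r_0}$ we put $F_\ve^\pm=\phi^\pm(y)+\ve\psi$. This continues the functions of Lemma \ref{lem:gluing} smoothly. Outside $I'\times B_{r_0}$, those functions are barriers by that lemma. We now verify \eqref{eq:barrier} inside.

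Write $\phi=\phi^\pm$ and $G=(\phi'^2+|\nabla\psi|^2)^{1/2}$, with all derivatives of $\psi$ taken with respect to $h$. In orthonormal frames,
\[
\nabla F_\ve^\pm=a^{-1}(\phi',\nabla\psi),\qquad D^2F_\ve^\pm=(\ve a^2)^{-1}D^2\psi+O(1).
\]
Let $\nu=(\nu_0,\nu_1)$ be a unit vector with $(\phi',\nabla\psi)=G\nu$. Then $\ve a^2$ times the left side of \eqref{eq:barrier} equals $Q+O(\ve)$, where
\[
Q=\Delta\psi-D^2\psi(\nu_1,\nu_1)\pm\zeta k\,G\,|\nu_1|^2.
\]
The pairs consisting of a point and such a vector $\nu$ form a compact set independent of $\ve$. So it suffices to show that $Q>0$. Where $\nabla\psi\ne0$, the vector $\nu_1$ is parallel to $\nabla\psi$, and
\begin{equation}\label{eq:Q}
Q=(1-|\nu_1|^2)\Delta\psi+|\nu_1|^2\big(|\nabla\psi|H\pm\zeta kG\big).
\end{equation}
There are three cases.
\begin{enumerate}[(1)]
\item Outside $B_2$ we have $k=0$ and $H>0$. So $Q>0$ by \eqref{eq:Q}.
\item On $B_2$, suppose $y$ is near the critical set of $\phi^\pm$. Then $\pm\zeta=1$ by \eqref{eq:zeta}. If $\nabla\psi\ne0$, then $Q>0$ by \eqref{eq:Q}, \eqref{eq:k} and $G\ge|\nabla\psi|$. If $\nabla\psi=0$, then $Q>0$ by \eqref{eq:crit}.
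\item On $B_2$, for all other $y$, we have $|\phi'|\ge C^{-1}$ with $C$ independent of $\eta$. Hence $|\nu_1|\le C\eta$ and $G|\nu_1|^2\le C\eta^2$. So $Q\ge\eta(\Delta\psi_0-C\eta)$, which is positive for small $\eta$.
\end{enumerate}
We fix such an $\eta$ and then take $\ve$ small. Then $F^\pm_\ve$ is a $\pm$-barrier outside $\{t<t_0\}$.

On each collar, $F_\ve^\pm=F_0^\pm(t)+O(\sqrt\ve)$. The function $\tilde F=F_0^\pm(2t_0)+\ve t$ is a barrier on $\{0<t\le3t_0\}$. For small $\ve$, it is larger than $F^\pm_\ve$ at $t=t_0$ and smaller at $t=3t_0$. Define $F^\pm$ to be $\tilde F$ for $t\le t_0$, to be $\max(\tilde F,F_\ve^\pm)$ for $t_0\le t\le3t_0$, and to be $F_\ve^\pm$ elsewhere. This shows that $(M,g,K)$ is admissible.

\smallskip\noindent\emph{Step 5: The boundary.} Let $\gamma_\ve$ be the induced metric on $\p M$. By \eqref{eq:collar}, $R_{\gamma_\ve}=R_g+2d\,a''(0)>0$. Rescale it by $\ve^{-2}$. In case (a), each component consists of $(B,h)$ and a rotationally symmetric disc. In case (b), $\p M$ consists of two copies of $(B,h)$ joined by a rotationally symmetric annulus. The two copies carry opposite orientations. So, after changing the normal frame along $Y$ by a path in $SO(d)$, we may assume that the annulus identifies their boundaries by the identity. Both claims now follow from Lemma \ref{lem:radial}.
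\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a handle decomposition of $\Sigma$ with one $0$-handle. Since $\Sigma$ is orientable, the union of the $0$- and $1$-handles is a boundary connected sum of copies of $S^1\times D^{d-1}$. Surgery on the core circles, with any framings, replaces each copy by $D^2\times S^{d-2}$. The resulting manifold $N$ therefore has a decomposition with one $0$-handle and no $1$-handles. So $N$ is simply connected. Turning the decomposition upside down, we see that the complement $B$ of an open disc in $N$ is built from handles of index at most $d-2$.

The circles have codimension $q=d-1\ge3$. By Theorem \ref{thm:GL}, we may isotope $\gamma$ so that near each circle it is the product of $S^1$ with a fixed torpedo metric $b$. We also arrange a torpedo metric near one further point.

Next we shrink the circles. Lengthen the cylindrical part of each $b$, and on it replace the radius of $S^1$ by a function $f(s)$ that runs from $\rho$ at the inner end to $1$ at the outer end. This changes the scalar curvature by $-2f''/f$, which is as small as we like if $\log f$ varies slowly. Letting $\rho$ decrease from $1$, we obtain metrics $\gamma_\rho$ isotopic to $\gamma$ that contain copies of $(D^q\times S^1,b+\rho^2g_{S^1})$. They satisfy $R\ge c$ for some $c>0$ independent of $\rho$.

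For small $\rho$, Proposition \ref{prop:surgery} gives a bridge from $(\Sigma,\gamma_\rho)$ to $(N,\gamma')$. The metric $\gamma'$ still contains the torpedo at the extra point. Remove its cap and rescale to obtain $(B,h)$ as in Proposition \ref{prop:tube}. Part (a) of that proposition gives an admissible data set with two boundary components isotopic to $(N,\gamma')$.

By Lemmas \ref{lem:attach} and \ref{lem:isotopy}, we can replace one of these components by $(N,\gamma')$, then by $(\Sigma,\gamma_\rho)$, and then by $(\Sigma,\gamma)$. The resulting data set is a black hole exterior by Lemma \ref{lem:max}, and it has the stated properties.
\end{proof}

\begin{remark}
The two barriers $F^+$ and $F^-$ are different functions. Our argument therefore does not produce a foliation by untrapped hypersurfaces, and it does not exclude immersed marginally trapped hypersurfaces. The tensor $K$ is needed only in case {\rm(2)} of Step 4, where it compensates for the level sets of $\psi$ that are not mean convex.
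\end{remark}

\section{Proof of Theorem \ref{thm:connected}}
We call a closed connected manifold \emph{realizable} if, with some metric of positive scalar curvature, it is the entire boundary of an admissible data set. We first show that this property passes to the results of certain surgeries.

\begin{lemma}\label{lem:inherit}
Let $\Sigma$ be obtained from $\Sigma'$ by surgery on a sphere of dimension at least $1$ and codimension at least $3$. If $\Sigma'$ is realizable, then so is $\Sigma$.
\end{lemma}
\begin{proof}
Let the sphere be $S^{q-1}$ and its codimension be $p+1$, so that $p,q\ge2$. By Theorem \ref{thm:GL}, the given metric on $\Sigma'$ is isotopic to one which near the sphere is the product of $g_{S^{q-1}}$ with a torpedo metric of radius $\rho_1\le1$.

Lengthen the cylindrical part of the torpedo. For $\rho\le\rho_1$, replace its profile by a function $w_\rho$ that equals $\rho\,\omega(s/\rho)$ for $s\le4$ and then increases slowly to $\rho_1$. The scalar curvature of $ds^2+w_\rho^2g_{S^p}$ is
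\[
p(p-1)\frac{1-w_\rho'^2}{w_\rho^2}-2p\frac{w_\rho''}{w_\rho}.
\]
Since $p\ge2$, this is bounded below by a positive constant independent of $\rho$, provided the transition is long enough. On $\{s\le4\}$ it is at least $C^{-1}\rho^{-2}$. The resulting metrics $\gamma'_\rho$ on $\Sigma'$ are all isotopic to the given one.

Define a metric $\gamma_\rho$ on $\Sigma$ by replacing $\{s\le3\}$ with $(D^q\times S^p,b+\rho^2g_{S^p})$, where $b=d\sigma^2+\omega(\sigma)^2g_{S^{q-1}}$ for $0\le\sigma\le3$. Its scalar curvature has a positive lower bound independent of $\rho$, and $R_b>0$ on $\{\sigma\le1\}$. Apply Proposition \ref{prop:surgery} to this smaller disc. For small $\rho$, we obtain a bridge from $(\Sigma,\gamma_\rho)$ to a metric $\gamma''$ on $\Sigma'$. On the part that replaces $\{s\le3\}$, this metric has the form \eqref{eq:outgoing} with $z=\omega$.

Deform the warping function $\omega(r+\alpha(s))$ linearly to the constant $1$. Each intermediate function $\tilde z$ satisfies
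\[
\tilde z\ge\omega(r),\qquad|\tilde z'|\le1,\qquad|\tilde z''|+|\tilde z'w'/w|\le C\rho^{-1}.
\]
So the scalar curvature is at least $C^{-1}\rho^{-2}-C\rho^{-1}$, which is positive for small $\rho$. The final metric differs from $\gamma'_\rho$ only in the length of a product neck. Hence $\gamma''$ is isotopic to the given metric on $\Sigma'$. The claim follows from Lemmas \ref{lem:attach} and \ref{lem:isotopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Construct $\gamma_\rho$, $c$, $(N,\gamma')$ and $B$ as in the proof of Theorem \ref{thm:main}. In the spin case, frame the circles so that the bounding spin structure of $\Sigma$ extends over the trace of the surgeries. Then $N$ is a spin boundary in the first case and an oriented boundary in the second.

Let $\bar N$ denote $N$ with the opposite orientation. Remove the torpedo cap at the extra point of $(\Sigma,\gamma_\rho)$ and glue in a mirror copy of $(B,\gamma')$. This gives a metric on $\Sigma\#\bar N$ with $R\ge c$. Proposition \ref{prop:surgery} applies to it with the same $r$ and $\rho$. It gives a bridge from $\Sigma\#\bar N$ to the double of $(B,\gamma')$. By Proposition \ref{prop:tube}(b) and Lemmas \ref{lem:attach} and \ref{lem:isotopy}, the manifold $\Sigma\#\bar N$ is realizable.

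It remains to pass from $\Sigma\#\bar N$ to $\Sigma$. Let $U$ be a simply connected null-cobordism of $\bar N$, spin in the first case and oriented in the second. Let $W$ be the boundary connected sum of $\Sigma\times[0,1]$ and $U$. This is a cobordism from $\Sigma\#\bar N$ to $\Sigma$, and both boundary inclusions induce isomorphisms on $\pi_1$.

The $\pi_1$-module $\pi_2(W,\Sigma)$ is generated by finitely many elements of $\pi_2(U)$. In the first case, $w_2$ vanishes on these. In the second case, $\pi_2(\Sigma)$ contains an element on which $w_2$ does not vanish. Adding it where necessary, we again obtain generators on which $w_2$ vanishes. Since $n\ge6$, we can represent them by disjoint embedded spheres with trivial normal bundles. After surgery on these spheres, $(W,\Sigma)$ is $2$-connected and $(W,\Sigma\#\bar N)$ is $1$-connected.

We now use handle trading \cite{Wall}: if an $n$-dimensional cobordism is $j$-connected relative to one end, with $j\le n-4$, then handles of index at most $j$ can be removed at the cost of new handles of index at most $j+2$. Apply this with $j=1$ at $\Sigma\#\bar N$, and then with $j=2$ at $\Sigma$. The second step introduces only handles of index at least $n-4\ge2$, counted from $\Sigma\#\bar N$. So $W$ is built on $\Sigma\#\bar N$ from handles of index between $2$ and $n-3$.

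Each such handle performs a surgery of the kind in Lemma \ref{lem:inherit}. Hence $\Sigma$ is realizable, and Lemma \ref{lem:max} completes the proof.
\end{proof}

\appendix
\section{The Gluing Constructions}
We first recall the isotopy version of the Gromov--Lawson construction.

\begin{theorem}[\cite{GL,Gajer,Chernysh}; see also \cite{EF}]\label{thm:GL}
Let $(\Sigma,\gamma)$ be closed with $R_\gamma>0$. Let $Z\subset\Sigma$ be a point or an embedded sphere, with trivialized normal bundle of rank at least $3$. Then $\gamma$ is isotopic, by an isotopy supported in any given neighborhood of $Z$, to a metric which near $Z$ is the product of the unit round metric on $Z$ with a torpedo metric of small radius.
\end{theorem}

\begin{lemma}\label{lem:radial}
Consider a rotationally symmetric metric of positive scalar curvature on $D^d$ or $[0,1]\times S^{d-1}$ that is a unit cylinder near the boundary. It is isotopic, relative to the boundary, to a torpedo metric or a unit cylinder, respectively.
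\end{lemma}
\begin{proof}
After a radial diffeomorphism, the metric is $u^{4/(d-2)}\bar g$, where $\bar g$ is a torpedo metric of radius $1$ or a unit cylinder of suitable length, and $u=1$ near the boundary. Positivity of the scalar curvature is a linear condition on $u$. So we may deform $u$ linearly to $1$.
\end{proof}

The last lemma opens a neck along a point or an arc while preserving $(n-1)$-convexity. Let $I$ be a point or a compact interval, and let $m=n-\dim I\ge3$. On $I\times\{x\in\bR^m:|x|\le\sigma_1\}$, put $\sigma=|x|$ and $g^0=a(y)^2(dy^2+|dx|^2)$. When $I$ is a point, we take $g^0=|dx|^2$.

Fix a smooth function $\chi$ with values in $[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Given a metric $g$, a function $F$ and positive constants $\sigma_0,r_0,\Lambda,\ve$, set
\[
\lambda=\sqrt{\ve/\sigma},\qquad\chi_1=\chi\big(\sigma/(r_0\ve)\big),\qquad\chi_2=1-\chi(\sigma/\sigma_0),
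\]
and
\begin{align*}
g_\ve&=g^0+\chi_1(g-g^0)+\chi_2\,a^2\frac{\lambda}{1-\lambda}\,d\sigma^2,\\
F_\ve&=F(y,0)+\chi_1\big(F-F(y,0)\big)+\chi_2\,\Lambda\sqrt{\ve\sigma}.
\end{align*}
These agree with $g$ and $F$ for $\sigma\ge2\sigma_0$. For $\ve<\sigma\le r_0\ve$, with $r=\sigma/\ve$, they are
\begin{equation}\label{eq:inner}
g_\ve=a^2\Big(dy^2+\ve^2\Big(\frac{dr^2}{1-r^{-1/2}}+r^2g_{S^{m-1}}\Big)\Big),\qquad F_\ve=F(y,0)+\ve\Lambda\sqrt r.
\end{equation}

\begin{lemma}\label{lem:gluing}
Suppose $R_g>0$ and $g=g^0$ along $x=0$. Suppose $F$ is $(n-1)$-convex over a compact subset $I'\subset I$. Choose $\sigma_0$ small and $r_0$ large, then $\Lambda$ large, and then $\ve$ small. Then on $\{\sigma\ge r_0\ve\}$ the metric $g_\ve$ has positive scalar curvature, and $F_\ve$ is $(n-1)$-convex over $I'$ with respect to $g_\ve$.
\end{lemma}
\begin{proof}
On $\{\sigma\ge\sigma_0\}$, the pair $(g_\ve,F_\ve)$ converges smoothly to $(g,F)$ as $\ve\to0$. So we may assume $r_0\ve\le\sigma\le\sigma_0$, where $\lambda\le r_0^{-1/2}$. Below, $c$ and $C$ are positive constants independent of $\sigma_0$, $r_0$, $\Lambda$ and $\ve$.

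Write $g_\ve=g^0+e+\tilde e$, where $e=\chi_1(g-g^0)$. For $j\le2$ we have $|\p^je|\le C\sigma^{1-j}$ and $|\p^j\tilde e|\le C\lambda\sigma^{-j}$. Estimating the mixed terms in the coordinate formula for the scalar curvature gives
\[
R_{g_\ve}=R_{g^0+e}+\big(R_{g^0+\tilde e}-R_{g^0}\big)+O(\lambda/\sigma).
\]
By \eqref{eq: V} and the warped product formula, the bracket equals $a^{-2}(m-1)(m-\frac52)\lambda\sigma^{-2}$. For small $\sigma_0$, this is more than twice the error term. If $\sigma\ge2r_0\ve$, then $R_{g^0+e}=R_g>0$. If $\sigma\le2r_0\ve$, then $R_{g^0+e}\ge-C/\sigma$, which is negligible compared with $\lambda\sigma^{-2}$ as $\ve\to0$. Hence $R_{g_\ve}>0$.

The Euclidean Hessian of $\sqrt{\ve\sigma}$ in the variables $x$ has one eigenvalue $-\lambda/(4\sigma)$ and $m-1$ eigenvalues $\lambda/(2\sigma)$. Since $m\ge3$, its trace over any hyperplane of $\bR^n$ is at least $\lambda/(4\sigma)$. We have $g_\ve=g^0+O(\sigma+\lambda)$, and the Christoffel symbols of $g_\ve$ are $O(1+\lambda/\sigma)$. So, with respect to $g_\ve$,
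\[
\tr_PD^2\sqrt{\ve\sigma}\ge(2c-C\sigma-C\lambda)\frac\lambda\sigma\ge c\,\frac\lambda\sigma
\]
for small $\sigma_0$ and large $r_0$.

Now put $\tilde F=F_\ve-\Lambda\sqrt{\ve\sigma}$. If $\sigma\ge2r_0\ve$, then $\tilde F=F$, and the Christoffel symbols of $g_\ve$ and $g$ differ by $O(\lambda/\sigma)$. Hence $\tr_PD^2\tilde F\ge-C\lambda/\sigma$ over $I'$. If $\sigma\le2r_0\ve$, then $|D^2\tilde F|\le C/\sigma\le C\sqrt{r_0}\,\lambda/\sigma$. In both cases,
\[
\tr_PD^2F_\ve\ge\big(c\Lambda-C\sqrt{r_0}\big)\frac\lambda\sigma,
\]
which is positive for large $\Lambda$.
\end{proof}

\end{document}
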